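# Unique decomposition of evolution algebras from additivity of rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabrera Casado, Siles Molina and Velasco proved that a non-degenerate evolution algebra of arbitrary dimension is, in exactly one way, a direct sum of irreducible ideals. We give a two-paragraph proof. The rank of multiplication by an element is additive over every decomposition into ideals. Natural basis vectors have rank one, so they cannot be split. The same identity gives two extensions: one needs no natural basis, and the other needs no non-degeneracy.

## 1. The theorem and earlier work

Algebras are over an arbitrary field $K$, have arbitrary dimension, and need not be associative. An *evolution algebra* is an algebra $A$ with a *natural basis*: a basis $B$ such that $ef=0$ for distinct $e,f\in B$. It is *non-degenerate* if it has such a basis with $e^2\neq0$ for all $e\in B$. The graph $G$ has vertex set $B$, and joins $e$ to $f$ when $f$ occurs with nonzero coefficient in $e^2$. Connected components are taken without regard to direction.

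A *decomposition* of an algebra is a set of nonzero ideals of which it is the direct sum. A nonzero algebra is *irreducible* if it is not the direct sum of two nonzero ideals. A decomposition is *optimal* if all its summands are irreducible.

**Theorem 1** ([CSV, Theorem 5.11 and Corollary 5.8]). *Let $A$ be an evolution algebra with a natural basis $B$ such that $e^2\ne0$ for all $e\in B$. Then $A$ has exactly one optimal decomposition. Its summands are the spans of the connected components of $G$. In particular, a nonzero $A$ is irreducible if and only if $G$ is connected.*

The survey [KMV, §1.1] lists this among the five basic results of the subject. I know of three earlier arguments.

- Elduque and Labra [EL1, Proposition 2.8] proved the irreducibility criterion in finite dimension. They project $B$ onto two summands, show that the nonzero projections form bases, and count these against $\dim A$.
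- Cabrera Casado, Siles Molina and Velasco [CSV] proved the full theorem, and theirs is the simplest complete proof I know. Using coordinate projections, they show that summands have disjoint supports and are spanned by them (Theorem 5.6). They deduce the irreducibility criterion (Proposition 5.4 and Corollary 5.8). For existence they apply that criterion inside each component. For uniqueness they intersect two optimal decompositions.
- Cabrera Casado et al. [CC, §4] compute the centroid by simultaneous diagonalization. They recover the decomposition, and obtain uniqueness up to isomorphism through modules over the multiplication algebra.

**What is new.** The proof in Section 2 replaces the analysis of supports by one numerical identity, (1) below. Existence, uniqueness and the irreducibility criterion then follow together. There is no separate irreducibility argument, no comparison of two decompositions, and no appeal to an outside result. Sections 3 and 4 are not needed for Theorem 1. They use the same identity to prove two extensions which, to my knowledge, are new in infinite dimension.

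**Credit.** The use of the graph, and the fact that natural basis vectors lie in summands, come from [EL1] and [CSV]. The rank-one nature of natural basis vectors is exploited for other purposes in [BCS]. Our argument is modelled on Kneser's proof [Kn] of Eichler's theorem [Ei] on orthogonal decompositions of positive definite lattices, with rank in place of squared length.

## 2. The proof

Distinct summands $I,J$ of a decomposition satisfy $IJ\subseteq I\cap J=0$, so an ideal of a summand is an ideal of $A$. Thus a decomposition is optimal exactly when it has no proper refinement.

**Step 1: basis vectors do not split.** Put $r(x)=\dim Ax$. Let $A=\bigoplus I_\gamma$ be a decomposition, and write $x=\sum x_\gamma$ with $x_\gamma\in I_\gamma$. Since $I_\gamma x=I_\gamma x_\gamma=Ax_\gamma$, we have $Ax=\bigoplus Ax_\gamma$. Hence

$$
r(x)=\sum_\gamma r(x_\gamma). \tag{1}
$$

Every $x\neq0$ has $r(x)\ge1$, because $f^2\in Ax$ whenever $f\in B$ occurs in $x$. Every $e\in B$ has $r(e)=1$, because $Ae=Ke^2$. So (1) allows only one nonzero $e_\gamma$, and $e$ lies in a summand.

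**Step 2: decompositions are partitions.** The subspaces $\operatorname{span}(B\cap I_\gamma)\subseteq I_\gamma$ now add up to $A$, so they equal the $I_\gamma$. Thus every decomposition comes from a partition of $B$. Since $Ae=Ke^2$, the blocks of a partition span ideals exactly when no edge joins two different blocks. So decompositions of $A$ correspond, preserving refinement, to partitions of $B$ into unions of connected components. Among these partitions exactly one has no proper refinement: the partition into the components themselves. ∎

**Remarks.** Every summand is spanned by a subset of $B$, so it is itself an evolution algebra. It therefore makes no difference whether Theorem 1 is stated for ideals or for evolution ideals.

The finite-dimensional *fragmentation process* of [CSV, §5.3] produces this same decomposition. It covers $B$ by sets, each consisting of one vertex and all its descendants, and then merges sets that overlap. Each such set is connected, and each edge lies inside any set containing its initial vertex. So the merged sets are the components of $G$.

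## 3. Without a natural basis

Step 2 needs only a basis whose elements do not split. Identity (1) supplies one in much greater generality.

**Theorem 2.** *Let $A$ be any algebra, not necessarily commutative, such that*

$$0<\dim(Ax+xA)<\infty\qquad\text{for all }x\ne0.$$

*Then $A$ has exactly one optimal decomposition.*

*Proof.* Put $r(x)=\dim(Ax+xA)$. The computation in Step 1, made on both sides, gives $Ax+xA=\bigoplus(Ax_\gamma+x_\gamma A)$. So (1) holds.

Call $x\neq0$ *unsplittable* if it lies in a single summand of every decomposition. By (1), any other nonzero element is a finite sum of elements of smaller rank. By induction on rank, the unsplittable elements span $A$. Choose a basis $B$ among them, and join $e$ to $f$ when $f$ occurs in some element of $Ae+eA$. Step 2 now applies with $Ae+eA$ in place of $Ke^2$. ∎

The finite-dimensional case is classical, as is uniqueness for algebras with zero annihilator. The point here is existence in arbitrary dimension.

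In an evolution algebra, $Ax$ is spanned by finitely many squares. So Theorem 2 covers every subalgebra of an evolution algebra whose own annihilator is zero. Such a subalgebra need not have a natural basis [CSV, Example 2.3].

Neither inequality can be dropped. A plane with zero product has several optimal decompositions. The product algebra $K^{\mathbb N}$ has none, since its irreducible summands are the coordinate lines and these do not span it.

## 4. Without non-degeneracy

For degenerate evolution algebras, uniqueness can fail [CSV, Example 5.12]. In finite dimension, existence is clear, and uniqueness up to isomorphism is a Krull–Schmidt theorem (see [EL2]). Also in finite dimension, irreducibility is equivalent to connectedness of the graphs of *all* natural bases [EL1, Proposition 2.10]. Identity (1) settles these questions in every dimension, using a single basis.

Let $A\neq0$ be any evolution algebra with natural basis $B$. Put $B_1=\{e\in B:e^2\neq0\}$ and

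$$Z=\{x\in A:Ax=0\}=\operatorname{span}(B\setminus B_1).$$

Choose $T\subseteq B_1$ so that $(t^2)_{t\in T}$ is a basis of $A^2$. Define a graph $G^*$ on $B_1$ by joining $e$ to $f$ in either of two cases:

1. $f$ occurs in the expansion of $e^2$ in the basis $B$;
2. $f\in T$ and $f^2$ occurs in the expansion of $e^2$ in the basis $(t^2)_{t\in T}$.

**Theorem 3.** *The algebra $A$ has an optimal decomposition. Every optimal decomposition consists of one summand with nonzero product for each component of $G^*$, together with $\dim Z/(Z\cap A^2)$ lines with zero product. Any two optimal decompositions are related by an automorphism $\theta$ of $A$ such that $\theta(x)-x\in Z$ for all $x$.*

In particular, if $A^2\neq0$, then $A$ is irreducible if and only if $G^*$ is connected and $Z\subseteq A^2$.

*Proof.* For $S\subseteq B_1$ put

$$W_S=\operatorname{span}(S)+Z,\qquad Q_S=AW_S=\operatorname{span}\{e^2:e\in S\}.$$

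Let $C$ range over the components of $G^*$. Clearly $A/Z=\bigoplus_C W_C/Z$. The edges of the first kind give $Q_C\subseteq W_C$. Those of the second kind give $Q_C=Q_{C\cap T}$, so $A^2=\bigoplus_CQ_C$.

A *$C$-piece* is a subspace $I=Q_C\oplus U$, where $U$ is a complement of $Q_C+Z$ in $W_C$. It satisfies $I+Z=W_C$ and $I\cap Z\subseteq Q_C$. It is a nonzero ideal, since $AI=Q_C\ne0$.

**(a) Each decomposition $A=\bigoplus I_\gamma$ divides $B_1$ into disjoint, possibly empty, unions of components $S_\gamma$ with $I_\gamma+Z=W_{S_\gamma}$.**

Identity (1) did not use non-degeneracy. Applied to elements of rank zero, it gives $Z=\bigoplus(Z\cap I_\gamma)$. Hence $A/Z=\bigoplus(I_\gamma+Z)/Z$. Applied to $e\in B_1$, it shows that $e_\gamma\notin Z$ for exactly one $\gamma$. Put $e$ in that $S_\gamma$, so that $e\in I_\gamma+Z$. Since $B_1$ gives a basis of $A/Z$, we get $I_\gamma+Z=W_{S_\gamma}$ as in Step 2.

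Multiplying by $A$ gives

$$Q_{S_\gamma}=AI_\gamma\subseteq I_\gamma\subseteq W_{S_\gamma}.$$

So no edge of the first kind joins two different sets $S_\gamma$. It also follows that $A^2=\bigoplus Q_{S_\gamma}$, and therefore $(t^2)_{t\in T\cap S_\gamma}$ is a basis of $Q_{S_\gamma}$. So no edge of the second kind joins two different sets either.

**(b) A summand $J$ with associated set $S$ is a direct sum of one $C$-piece for each component $C\subseteq S$ and of lines contained in $Z$.**

For $C\subseteq S$ we have $Q_C\subseteq J$. Since $Z\subseteq W_C\subseteq J+Z$, we also have $W_C=(J\cap W_C)+Z$. We can therefore choose $U$ inside $J$, which gives a $C$-piece $I_C\subseteq J$.

The sum of the $I_C$ is direct. Indeed, suppose $\sum x_C=0$ with $x_C\in I_C$. Reducing modulo $Z$ gives $x_C\in I_C\cap Z\subseteq Q_C$, and the sum of the $Q_C$ is direct.

Finally, $J\subseteq\sum I_C+Z$. So $\sum I_C$ has a complement in $J$ that is contained in $Z$. Split this complement into lines, each of which is an ideal.

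**(c) Existence.** Apply (b) to $J=A$. The lines are irreducible. Suppose a piece splits as $I_C=J\oplus J'$ with $J,J'$ nonzero ideals, and apply (a) to the refined decomposition. The sets associated with $J$ and $J'$ are disjoint unions of components inside $C$, so one of them is empty. Say $J'\subseteq Z$. Then

$$J'\subseteq I_C\cap Z\subseteq Q_C=AI_C=AJ\subseteq J,$$

a contradiction.

**(d) Uniqueness.** By (a) and (b), an optimal decomposition consists of one $C$-piece $I_C=Q_C\oplus U_C$ for each $C$, together with lines in $Z$. Let $N$ be the sum of these lines. Since $Z$ splits along the decomposition,

$$Z=N\oplus\bigoplus_C(Z\cap Q_C)=N\oplus(Z\cap A^2).$$

This determines the number of lines.

Let $I'_C$ and $N'$ come from a second optimal decomposition. Define a linear map $\theta$ as follows.

- On each $Q_C$ it is the identity.
- It sends each vector of a basis of $U_C$ to a vector of $I'_C$ congruent to it modulo $Z$. This is possible because $I'_C+Z=W_C$.
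- On $N$ it is an isomorphism onto $N'$ that matches up the lines.

The map $\theta:I_C\to I'_C$ is bijective, because it fixes $Q_C$ and induces the natural isomorphism

$$I_C/Q_C\;\cong\;W_C/(Q_C+Z)\;\cong\;I'_C/Q_C.$$

Thus $\theta$ is a linear bijection carrying the first decomposition to the second. It fixes $A^2$ pointwise, and $\theta(x)-x\in Z$ for all $x$. Hence $\theta(x)\theta(y)=xy=\theta(xy)$. ∎
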